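# Global Stability and Multiplicity of Partial Cooperation in the Prisoner's Dilemma Under Best Experienced Payoff Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents in a large population play the prisoner's dilemma and revise their behavior by trying each action $k$ times. Arigapudi, Heller and Milchtaich proved that partial cooperation is globally stable when the temptation $g$ and the loss $l$ are both below $\frac1{k-1}$. They left the other games open for $k\ge4$. We show that no condition on $g$ is needed: for every $k\ge2$, partial cooperation is globally stable whenever $l<\frac1{k-1}$, and this bound is optimal. Defection becomes globally stable at a second threshold, whose asymptotics we determine for all $g$. The two thresholds coincide for every $g$ if and only if $k\le4$. Between them the outcome depends on the initial state, and the largest possible number of stable states has exact order $k^{1/4}$.

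**Keywords:** payoff sampling, prisoner's dilemma, global stability, multiple equilibria. **JEL codes:** C72, C73.

## 1. Introduction

A player who does not know the payoff matrix cannot see that an action is dominated. Think of a trader who enters an unfamiliar market. She deals honestly with a few partners, cuts corners with a few others, and keeps the practice that paid more. Cutting corners may be better against every partner, and she may still settle on honesty because she happened to meet better partners while trying it.

Best experienced payoff dynamics describe a population of such agents, each of whom tries every action $k$ times. The rest points are called $S(k)$ equilibria. We study them in the prisoner's dilemma of Table 1.

| | $c$ | $d$ |
|---|---|---|
| $c$ | $1,\ 1$ | $-l,\ 1+g$ |
| $d$ | $1+g,\ -l$ | $0,\ 0$ |

*Table 1: Payoffs from cooperation ($c$) and defection ($d$), with $g,l>0$.*

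The main theorem of Arigapudi, Heller and Milchtaich (2021; henceforth AHM) gives a globally stable state with partial cooperation when $k\ge2$ and $g,l<\frac1{k-1}$. Their Proposition 2 treats the remaining games for $k\in\{2,3\}$ by enumerating cases. It finds a dichotomy: partial cooperation is globally stable if $l<\frac1{k-1}$, and defection is globally stable if $l>\frac1{k-1}$. AHM leave larger samples as an open problem.

We show that the first half of this dichotomy holds for every $k$ and every $g$ (Theorem 1). The second half holds for $k=4$ and fails for every $k\ge5$ (Proposition 1). In general, defection becomes globally stable at a threshold $l^*(k,g)$, which Theorem 2 determines asymptotically. For fixed $g$ it exceeds $\frac1{k-1}$ by a factor of order $\log k$.

Between the thresholds one might expect just two stable states, defection and one level of partial cooperation. This is false. There can be order $k^{1/4}$ stable states, and the number of equilibria never exceeds this order (Theorem 3).

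**Outline.** The rest of the Introduction discusses predictions and earlier work. Section 2 sets up the model, Section 3 studies global stability, and Section 4 counts equilibria. Every sketch in the text is completed in the Appendix.

### 1.1 Testable Predictions

AHM relate their results to the meta-study of Mengel (2018), in which one-shot cooperation responds to $l$ rather than to $g$. Our results separate the roles of the two parameters at every sample size. Whether cooperation survives from all interior initial states is decided by $l$ alone, although its level depends on $g$. Dependence on the initial state arises in an open set of games exactly when agents try each action at least five times.

### 1.2 Related Theoretical Literature

The equilibrium concept is due to Osborne and Rubinstein (1998), and the dynamics to Sethi (2000), who showed that defection is globally stable for $k=1$. Sandholm, Izquierdo and Izquierdo (2020) imply the same conclusion in any fixed prisoner's dilemma once $k$ is large enough. Theorem 2 quantifies this. Their paper, AHM, and Izquierdo and Izquierdo (2022) give criteria for the local stability of strict equilibria. Those criteria do not determine the number or stability of interior equilibria. Arigapudi, Heller and Schreiber (2021) study hawk–dove games and introduce heterogeneous sample sizes into these dynamics.

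The proof in AHM uses a Fourier integral to show that the probability of choosing $c$ is concave in the state. Concavity fails for large $g$, and we use a different argument. Several of our tools are classical. Claim 2 contains a discrete form of Birnbaum's (1942) bound on Mills' ratio. The exponent in Theorem 2 is the Cramér–Lundberg coefficient of ruin theory. The oscillation behind Theorem 3 is a lattice correction to the normal approximation, of the kind studied by Esseen (1945). For the use of Bernstein coefficients to count rest points in evolutionary games, see Peña, Lehmann and Nöldeke (2014).

## 2. Model

The state is the share $p\in[0,1]$ of cooperators, and $q=1-p$. Fix $k\ge2$. A revising agent meets $X$ cooperators in her $k$ trials of $c$, and $Y$ cooperators in her $k$ trials of $d$. The variables $X,Y$ are independent and binomial with parameters $k,p$. Her total payoffs are $X-l(k-X)$ and $(1+g)Y$. Cooperation therefore does strictly better if and only if
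$$X-Y>l(k-X)+gY. \tag{2.1}$$
Equivalently,
$$X>a+bY,\qquad\text{where}\quad a=\frac{kl}{1+l},\quad b=\frac{1+g}{1+l}. \tag{2.2}$$
After a tie she chooses $c$ with a fixed probability $\tau\in[0,1]$. The results hold for every $\tau$. Let $w(p)$ be the probability that she chooses $c$. The dynamic is
$$\dot p=w(p)-p. \tag{2.3}$$

**Definition 1.** An *$S(k)$ equilibrium* is a state with $w(p)=p$. It is *asymptotically stable* if it is Lyapunov stable and attracts all nearby states. It is *globally stable* if, in addition, it attracts every state in $(0,1)$. We call the equilibrium $p=0$ *defection*.

The function $w$ is a polynomial in $p$, is nonincreasing in $g$ and $l$, and satisfies $w(p)\le P(X>Y)<\frac12$. Hence there are finitely many equilibria, all below $\frac12$. An interior equilibrium exists if and only if $w(p)\ge p$ for some $p\in(0,1)$. If there is none, defection is globally stable.

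## 3. Global Stability

### 3.1 Stability of Partial Cooperation

**Theorem 1.** *Let $k\ge2$ and $l<\frac1{k-1}$, and let $g>0$ be arbitrary. Then $w(p)/p$ is strictly decreasing on $(0,1]$. There is a unique interior $S(k)$ equilibrium $p^*$, and it is globally stable. It is nonincreasing in $g$ and $l$, and*
$$\underline p_k\le p^*\le\overline p_k<\tfrac12,$$
*where $\underline p_k$ and $\overline p_k$ are the unique interior solutions of $q^k(1-q^k)=p$ and $P(X>Y)=p$, respectively. The lower bound is attained when $g>k-1$, and the upper bound when $g<\frac1{k-1}$.*

The idea is as follows. One more cooperator can reverse the agent's choice in either direction, depending on the sample in which he appears. The derivative $w'$ is thus a signed sum along the boundary of the set of samples in which $c$ wins. We cover each positive term of $pw'$ by nearby negative terms and by a part of $w$ itself.

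*Proof.* The main step is the inequality
$$w(p)-pw'(p)>0\qquad(0<p<1). \tag{3.1}$$
The hypothesis on $l$ says that $0<a<1$. The function $w$ is a convex combination of the probabilities of $\{X>a+bY\}$ and $\{X\ge a+bY\}$. The second event has the form of the first, with a slightly smaller $a$. If $b<1$, then $g<l<\frac1{k-1}$ and both events equal $\{X>Y\}$, so $b$ can be replaced by $1$. It therefore suffices to prove (3.1) when
$$w(p)=P(X\ge m_Y),\qquad m_y=\lfloor a+by\rfloor+1,\qquad 0<a<1\le b.$$

**Notation.** Let $B=\lfloor b\rfloor$. Then $m_0=1$ and $m_{y+1}-m_y\in\{B,B+1\}$. Let $f(x)=P(X=x)$ for every integer $x$, and put
$$A_y=m_yf(m_y)f(y),\qquad H_y=\frac12\sum_{j\ge0}\big[f(m_y+j)f(y)+f(m_y)f(y-j)\big].$$
For $x\ge1$, put $R(x)=yf(y)f(x)$, where $y\ge1$ is determined by $m_{y-1}\le x<m_y$.

A *row* is an integer $y\ge1$ with $m_y\le k$. For a given row we write
$$m=m_y,\qquad h=m-y\ge1,\qquad n=k-m+1\ge1 .$$

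We use three claims, proved in Appendices A.1–A.3.

**Claim 1.** $\displaystyle w-pw'\ \ge\ \tfrac12f(0)P(X\ge2)+\sum_{x\ge1}R(x)-\sum_{\text{rows }y}(A_y-H_y).$

*Sketch of Proof.* Differentiation gives $pw'=\sum A_y-\sum R(x)$, and the $H_y$ sum to at most $w$.

**Claim 2.** *Every row satisfies $A_y-H_y\le\sigma_y\sqrt{R(m-1)R(m)}$, where*
$$\sigma_y=\begin{cases}\sqrt{(1+h/y)(1-1/h)}&\text{if } h\ge3,\ y<n\text{ and }y<h(h-1),\\ 1&\text{otherwise.}\end{cases}$$

*Sketch of Proof.* The ratio of the square root to $A_y$ does not depend on $p$. The AM–GM inequality gives a lower bound on $H_y/A_y$ that does not depend on $p$ either.

**Claim 3.** $\displaystyle\sum_{\text{rows }y}(A_y-H_y)\le\sum_{x\ge1}R(x).$

*Sketch of Proof.* A row with $\sigma_y=1$ is covered by half of each adjacent term $R$. Every increase of $h$ frees an additional term $R$, and these terms cover the rows with $\sigma_y>1$.

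Claims 1 and 3 give (3.1). Thus $w(p)/p$ decreases strictly, from the limit $k>1$ at $p=0$ to the value $0$ at $p=1$. It equals $1$ at a single point $p^*$, and on $(0,1]$ the sign of $\dot p$ is that of $p^*-p$. This proves uniqueness and global stability. The monotonicity of $p^*$ follows from that of $w$.

Finally, $c$ wins whenever $Y=0$ and $X\ge1$, so
$$q^k(1-q^k)\le w(p)\le P(X>Y).$$
By (2.1), the first inequality is an equality if $g>k-1$, and the second if $g<\frac1{k-1}$. This gives the remaining assertions. ∎

*Remark 1.* Inequality (3.1) is preserved by averaging. Uniqueness and global stability therefore extend to revising agents drawn from finitely many types $(k_i,g_i,l_i)$ with $k_i\ge2$ and $l_i<\frac1{k_i-1}$.

### 3.2 Stability of Defection

Let $l^*(k,g)$ be the supremum of the values of $l$ for which an interior equilibrium exists. Theorem 1 gives $l^*\ge\frac1{k-1}$. Also $l^*\le k-1$, because for larger $l$ cooperation is chosen only if $X=k$, so that $w(p)\le p^k$.

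**Corollary 1.** *Let $k\ge2$ and $g>0$.*

1. *If $l<\frac1{k-1}$, an interior equilibrium is globally stable.*
2. *If $\frac1{k-1}<l<l^*(k,g)$, no state is globally stable. Defection is asymptotically stable, while every trajectory starting in $[\frac12,1]$ converges to the largest interior equilibrium.*
3. *If $l>l^*(k,g)$, defection is globally stable.*

*Proof.* Part 1 is Theorem 1, and part 3 follows from Section 2. In part 2, an interior equilibrium exists because $w$ is nonincreasing in $l$, and $\dot p<0$ above the largest one. Choosing $c$ requires $X\ge2$, so $w(p)=O(p^2)$ and defection is asymptotically stable, as in AHM's Proposition 1. ∎

In particular, the bound on $l$ in Theorem 1 cannot be raised for any $k$ or $g$. We do not classify the two boundary values of $l$, where the tie-breaking rule can matter.

**Proposition 1.** *The equality $l^*(k,g)=\frac1{k-1}$ holds for all $g>0$ if and only if $k\le4$.*

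*Proof.* If $l>\frac1{k-1}$, then $c$ loses when $(X,Y)=(1,0)$. Hence $w\le\tilde w$, where $\tilde w(p)=P(X>Y)-kpq^{2k-1}$. Put $r=p/q$. For $k=2,3,4$, the quotient $(p-\tilde w(p))/(rq^{2k})$ equals, respectively,
$$1+2r+r^2+r^3,\qquad 1+2r+7r^3+2r^4+r^5,$$
$$1+r(1-7r+18r^2)+7r^4+15r^5+3r^6+r^7.$$
All three are positive for $r>0$, so there is no interior equilibrium.

Let $k\ge5$. If $\frac1{k-1}<l<\frac1{k-2}$ and $g$ is small, then $w=\tilde w$. For $k=5$,
$$\tilde w(\tfrac14)=273723/4^{10}>\tfrac14.$$
The inequality persists for larger $k$, since $P(X>Y)$ increases with $k$ (AHM, Claim 4) and $k(3/4)^{2k-1}$ decreases. ∎

We have no closed form for $l^*$ when $k\ge5$, but we can determine it asymptotically. Let $\varphi$ and $\bar\Phi$ be the standard normal density and upper tail. For $0<x\le\frac12$ and $\gamma\ge0$, put
$$z(x)=\bar\Phi^{-1}(x),\qquad G(x)=z(x)\sqrt{2x(1-x)},\qquad \Lambda(\gamma)=\max_{0<x\le1/2}\frac{G(x)-\gamma x}{1-x}.$$
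We have $G(0+)=G(\frac12)=0$, and $G(x)/x\to\infty$ as $x\to0$. The maximum is therefore positive and attained in $(0,\frac12)$.

Let $\zeta(g)$ be the positive root of
$$e^{\zeta}+e^{-(1+g)\zeta}=2.$$
It increases with $g$, is asymptotic to $g$ as $g\to0$, and tends to $\log2$ as $g\to\infty$.

**Theorem 2.** *Let $k\to\infty$, and allow $g>0$ to vary with $k$.*

1. *If $g\sqrt k\to\gamma\in[0,\infty)$, then $l^*(k,g)\sim\Lambda(\gamma)/\sqrt k$.*
2. *If $g\sqrt k\to\infty$, then*
$$l^*(k,g)\sim\frac{\log\big(k\,\zeta(g)^2\big)}{k\,\zeta(g)}.$$

Every sequence of values of $g$ has a subsequence covered by one of the two cases. For fixed $g$, the threshold is asymptotic to $\log k/(k\,\zeta(g))$.

*Sketch of Proof.* Part 1 follows from the normal approximation to (2.1). In part 2, cooperation is most likely to win when $p$ is of order $l/\zeta$. It then wins with probability roughly $e^{-\zeta kl}$, and equating these two quantities gives the formula. The proof is in Appendix A.4.

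*Remark 2.* Suppose that $l<\frac1{k-1}$ and $g\sqrt k\to\gamma$. By Theorem 1 and (A.6) below, $p^*$ tends to the unique solution of $G(x)/x=\gamma$ in $(0,\frac12]$. Thus $p^*\to\frac12$ whenever $g=o(k^{-1/2})$. By monotonicity in $g$, $p^*\to0$ whenever $g\sqrt k\to\infty$. AHM's lower bound of 28% and their monotonicity in $k$ therefore cannot extend to all $g$.

## 4. The Number of Equilibria

**Theorem 3.** *There are absolute constants $C_1,C_2>0$ with the following properties.*

1. *For every sufficiently large $k$, there is a nonempty open set of games $(g,l)$ with at least $C_1k^{1/4}$ asymptotically stable $S(k)$ equilibria.*
2. *For all $k\ge2$ and $g,l>0$, there are at most $C_2k^{1/4}$ $S(k)$ equilibria.*

*Sketch of Proof.* Choose a game in which the normal approximation to $w$ is tangent to the diagonal. Because $X-Y$ is an integer, $w$ oscillates around this approximation, with amplitude and period of order $k^{-1/2}$. The oscillation crosses the diagonal throughout a window of width of order $k^{-1/4}$, which gives part 1.

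For part 2, we bound the number of equilibria by the sign changes of the averaged Bernstein coefficients of $w(p)-p$. Where the sign is in doubt, the integer margin by which $X$ must exceed $Y$ changes only $O(k^{1/4})$ times. Between these changes the coefficients are monotone or concave. The proof is in Appendix A.5.

## Appendix A. Proofs

### A.1 Proof of Claim 1

We have $pf'(y)=yf(y)-(y+1)f(y+1)$, where the derivative is in $p$. Consequently $p\frac{d}{dp}P(X\ge m)=mf(m)$. Differentiating $w=\sum_yf(y)P(X\ge m_y)$ and summing by parts gives
$$pw'=\sum_{y\ge0}A_y-\sum_{y\ge1}yf(y)P(m_{y-1}\le X<m_y)=\sum_{y\ge0}A_y-\sum_{x\ge1}R(x).$$

Cooperation wins at every outcome $(m_y+j,y)$ and $(m_y,y-j)$. The $m_y$ are distinct, so each outcome occurs at most once in each of these two families. Hence $\sum_{y\ge0}H_y\le w$. Finally, $H_0-A_0=\frac12f(0)P(X\ge2)$, and $A_y=0$ when $m_y>k$. ∎

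### A.2 Proof of Claim 2

We have $R(m-1)=yf(y)f(m-1)$ and $R(m)=(y+1)f(y+1)f(m)$. Since $k-y=n+h-1$,
$$\sqrt{R(m-1)R(m)}=\kappa A_y,\qquad \kappa^2=\frac{y(k-y)}{mn}=\frac ym\Big(1+\frac{h-1}n\Big)\ge\frac ym. \tag{A.1}$$
We must show that $1-H_y/A_y\le\sigma_y\kappa$. Applying AM–GM to each summand of $H_y$ gives
$$\frac{H_y}{A_y}\ge\frac1m\sum_{j=0}^{y}\ \prod_{i=1}^j\sqrt{\frac{y-i+1}{m+i}\cdot\frac{(n-i)_+}{n+h-1+i}}, \tag{A.2}$$
where $u_+=\max\{u,0\}$.

**Case I: $n\le y$.** Here $\kappa^2\ge1-\frac1m$, so $\kappa\ge1-\frac1m$. The term $j=0$ in (A.2) suffices.

**Case II: $n>y$.** The second fraction under the root in (A.2) is at least the first. Thus $H_y/A_y\ge\theta$, where
$$\theta=\frac1m\sum_{j=0}^y\rho_j,\qquad\rho_j=\prod_{i=1}^j\frac{y-i+1}{m+i}.$$
Put $u_j=(m+j)\rho_j$, with $u_{y+1}=0$. Then $(h+2j)\rho_j=u_j-u_{j+1}$, and summation gives
$$\sum_j(h+2j)\rho_j=m,\qquad \sum_j(h+2j)^2\rho_j=hm+2\sum_{j\ge1}u_j=(h-1)m+(m+y)m\theta.$$
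The Cauchy–Schwarz inequality now yields
$$1\le(h-1)\theta+(m+y)\theta^2.$$

If $\theta\ge\frac h{m+y}$, then $1-\theta\le\frac{2y}{m+y}\le\sqrt{y/m}\le\kappa$. Otherwise the last display gives $\theta>\frac1{2h-1}$, and so
$$1-\theta<\frac{2h-2}{2h-1}\le\sqrt{1-1/h}\le\kappa\sqrt{(1+h/y)(1-1/h)}.$$
The last root exceeds $1$ exactly when $y<h(h-1)$. This proves the claim except when $h=2$ and $y=1$.

In that case $m=3$. If $n\le3$, then $\kappa\ge\frac23$ and $H_y/A_y\ge\frac13$. If $n\ge4$, then $\kappa>3^{-1/2}>\frac59$, and (A.2) gives $H_y/A_y\ge\frac13(1+8^{-1/2})>\frac49$. ∎

### A.3 Proof of Claim 3

Throughout, we use the bound $m_y\le1+(B+1)y$.

**Case I: $B\ge4$.** Assign to row $y$ the terms $R(m-j)$ and $R(m+j-1)$ for $1\le j\le B/2$. No term is assigned twice. We show that the terms assigned to $y$ sum to at least $A_y$.

The ratios of consecutive binomial probabilities give
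$$R(m-j)R(m+j-1)=\kappa^2A_y^2\prod_{i=1}^{j-1}\frac{m-i}{m+i}\cdot\frac{(n-i)_+}{n+i}.$$
For nonnegative arguments, $\sqrt{(1-u)_+/(1+u)}\ge(1-u)_+$ and $\prod_i(1-u_i)_+\ge1-\sum_iu_i$. Together with AM–GM, these imply
$$R(m-j)+R(m+j-1)\ge2\kappa A_y\Big[1-\frac{j(j-1)}2\Big(\frac1m+\frac1n\Big)\Big]. \tag{A.3}$$
If $\kappa\ge\frac12$, the pair $j=1$ suffices.

Otherwise let $J=\lfloor1/\kappa\rfloor\ge2$, so that $\frac23<\kappa J\le1$. Since $J^2\le m/y\le B+2$ and $B\ge4$, the integer $J$ is at most $B/2$. Also $k\ge m\ge5$ and $y(k-y)\ge k-1$, so
$$\frac1m+\frac1n=\kappa^2\frac{k+1}{y(k-y)}\le\frac32\kappa^2.$$
The sum of (A.3) over $j\le J$ is therefore at least $2\kappa J(1-\kappa^2J^2/4)A_y\ge A_y$.

**Case II: $B\le3$.** The margin $h$ is nondecreasing in $y$. Divide the rows into maximal blocks on which it is constant. To the block $y_0,\dots,y_0+L-1$ assign the terms
$$R_j=R(m_{y_0}-1+j),\qquad 0\le j\le L.$$
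Since $m_y$ jumps by at least $2$ between blocks, no term is assigned twice. Let $\sigma$ be the largest $\sigma_y$ in the block, and let $\Sigma=\sum_{j=0}^{L-1}\sqrt{R_jR_{j+1}}$. By Claim 2, it suffices to prove
$$\sigma\Sigma\le\sum_{j=0}^LR_j. \tag{A.4}$$

The adjacency matrix of a path with $L+1$ vertices has largest eigenvalue $2\cos\frac\pi{L+2}$. Hence $\Sigma\le\cos\frac{\pi}{L+2}\sum_jR_j$, and (A.4) holds whenever
$$\sigma^2-1\le\tan^2\frac\pi{L+2}. \tag{A.5}$$
We may thus assume $\sigma>1$. Then $h\ge3$, $y_0<h(h-1)$, some row of the block has $n>y$, and
$$\sigma^2\le\Big(1+\frac h{y_0}\Big)\Big(1-\frac1h\Big)=1+\frac{h-1}{y_0}-\frac1h.$$

On the block, $h-1\le a+(b-1)y<h$. Therefore $(b-1)(L-1)<1$. Since $a<1$, also $(b-1)y_0>h-2$. It follows that
$$y_0\ge1+(h-2)(L-1).$$
Combined with $y_0<h(h-1)$, this gives $L\le h+2$.

*Blocks with $L\le4$ or $h\le10$.* If $L=1$, then $\sigma^2-1\le(h-1)/y_0\le B\le3$, which is (A.5). If $L\ge2$, then
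$$\frac{h-1}{y_0}\le\frac1{L-1}+\frac{L-2}{(L-1)\big(1+(h-2)(L-1)\big)}\le\frac1{L-1}+\frac1{2h}.$$
The second inequality is equivalent to $(L-3)(L-4)+(h-3)\big((L-2)^2+1\big)\ge0$. Thus
$$\sigma^2-1\le\frac1{L-1}-\frac1{2h}.$$
For $L=2,3,4$, the right side of (A.5) equals $1$, $5-2\sqrt5$ and $\frac13$. Each is at least $\frac1{L-1}$. For $L\ge5$ and $h\le10$, we use
$$\frac1{L-1}-\frac1{20}\le\frac{9.8}{(L+2)^2}<\tan^2\frac{\pi}{L+2}.$$
With $u=L-1$, the first inequality is $(u-4)(u^2-10u+45)\ge0$.

*Blocks with $L\ge5$ and $h\ge11$.* Put $M=(h-3)(L-1)$. Some row has $n>y_0$, so every row of the block has $n>y_0-(L-1)>M$. The numbers $y$, $m$ and $k-y$ also exceed $M$. For the row $y=y_0+j$,
$$\frac{R_{j+1}}{R_j}=\frac{p^2}{q^2}\cdot\frac{(k-y)n}{ym}.$$
Each of the four integers changes by one between consecutive rows. The second differences of $\log R_j$ are therefore at least $-4/M$, which implies
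$$\log R_j\le\Big(1-\frac jL\Big)\log R_0+\frac jL\log R_L+\frac2Mj(L-j).$$
Average this inequality at $j$ and $j+1$. With $t_j=(j+\frac12)/L$ and $\delta=\frac{L^2-1}{2M}=\frac{L+1}{2(h-3)}$, we get
$$\sqrt{R_jR_{j+1}}\le e^\delta R_0^{1-t_j}R_L^{t_j}\le e^\delta\big((1-t_j)R_0+t_jR_L\big).$$
Hence $\Sigma\le e^\delta L(R_0+R_L)/2$. Two more applications of AM–GM give
$$\sum_jR_j\ge\Sigma+\frac{R_0+R_L}2\ge\frac{L+e^{-\delta}}L\,\Sigma\ge\frac{L+1}L\,e^{-1/(2(h-3))}\,\Sigma.$$

On the other hand, $y_0>(h-2)(L-1)$ implies
$$\log\sigma^2\le\log\frac L{L-1}+\frac2{(h-2)L}-\frac1h.$$
So (A.4) follows if
$$L\log\Big[\Big(1+\frac1L\Big)\Big(1-\frac1{L^2}\Big)\Big]\ge\frac2{h-2}+\frac{3L}{h(h-3)}.$$
For $L\ge5$, the left side is at least $1-\frac1{2L}-\frac L{L^2-1}>\frac23$. For $h\ge11$ and $L\le h+2$, the right side is at most $\frac29+\frac{39}{88}<\frac23$. ∎

### A.4 Proof of Theorem 2

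**Part 1.** Suppose that $g\sqrt k\to\gamma$ and $l\sqrt k\to\lambda\ge0$. Applying the central limit theorem to (2.1) gives, uniformly on compact subsets of $(0,1)$,
$$w(p)\to F(p):=\bar\Phi\Big(\frac{\lambda q+\gamma p}{\sqrt{2pq}}\Big). \tag{A.6}$$
For $p\le\frac12$, the sign of $F(p)-p$ is that of $G(p)-\lambda q-\gamma p$.

Take $l=\lambda/\sqrt k$. If $0<\lambda<\Lambda(\gamma)$, then $w(p)>p$ for some $p$ and all large $k$.

If $\lambda>\Lambda(\gamma)$, then for any fixed $\eta>0$ we have $w(p)<p$ on $[\eta,1]$ for large $k$. It remains to handle small $p$. Choosing $c$ requires $X\ge k/2$ or $X-Y\ge\lambda\sqrt k/2$. We have $EX^2\le kp+k^2p^2$ and $E(X-Y)^4\le2kp+12k^2p^2$. Markov's inequality gives $w(p)\le Cp(p+1/k)$, with $C$ depending only on $\lambda$. Thus $w(p)<p$ on $(0,\eta]$ as well, if $\eta$ is small and $k$ is large.

**Part 2.** Write $\zeta=\zeta(g)$ and $N=k\zeta^2$, so that $N\to\infty$. Fix $\alpha>0$ and take
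$$l=\frac{\alpha\log N}{k\zeta}=\frac{\alpha\zeta\log N}N=o(\zeta).$$
We show that, for large $k$, there is no interior equilibrium if $\alpha>1$, and there is one if $\alpha<1$.

The function $\psi(t)=e^t+e^{-(1+g)t}-2$ vanishes at $0$ and $\zeta$, and $\psi''\ge1$ for $t\ge0$. Hence $\psi(t)\le-t(\zeta-t)/2$ on $[0,\zeta]$, and $\psi'(\zeta)\ge\zeta/2$.

*The case $\alpha>1$.* We first show that if $t>0$ and $e^t+e^{-bt}\le2$, then
$$w(p)\le2kp\Big(\frac{e^t-1}{e^{ta/2}-1}\Big)^2. \tag{A.7}$$
Let $Z=X-bY$, so that $w\le P(Z\ge a)$. Lowering $b$ can only raise this probability, so we may assume $e^t+e^{-bt}=2$. Put $u=e^{t/2}-1$ and $v=1-e^{-bt/2}$. Then $2(v-u)=u^2+v^2$, and
$$Ee^{tZ}=\big(1-p^2(e^t-1)^2\big)^k\le1,$$
$$Ee^{tZ/2}=\big((1+pu)(1-pv)\big)^k\ge1-kp(v-u+uv).$$
Consequently $E(e^{tZ/2}-1)^2\le kp(u+v)^2$. Moreover,
$$(u+v)^2=2-2\sqrt{1-(e^t-1)^2}\le2(e^t-1)^2.$$
Markov's inequality proves (A.7).

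Choose $\eta>0$ with $(1-\eta)\alpha>1$, and let $t=(1+l)(1-\eta)\zeta$. For large $k$,
$$e^t+e^{-bt}-2=\psi((1-\eta)\zeta)+O(\zeta l)\le-\tfrac12\eta(1-\eta)\zeta^2+o(\zeta^2)<0.$$
Since $ta=(1-\eta)\alpha\log N$, (A.7) gives $\sup_pw(p)/p=O(N^{1-(1-\eta)\alpha})\to0$.

*The case $\alpha<1$.* Choose $\eta>0$ with $(1+2\eta)\alpha<1$, and take
$$p=\frac{(1+\eta)l}{\psi'(\zeta)}=O\Big(\frac{\log N}N\Big).$$
Now let $Z=X-(1+g)Y$ and $u=e^\zeta-1$. By (2.1), $c$ wins if $Z>kl$. We have $Ee^{\zeta Z}=(1-p^2u^2)^k\to1$.

Let $Q$ be the probability measure with density $e^{\zeta Z}/Ee^{\zeta Z}$. Under $Q$, the variables $X,Y$ are independent binomials with success probabilities $\frac{p(1+u)}{1+pu}$ and $\frac{p(1-u)}{1-pu}$. The quantity $(1+g)^2(1-u)=(1+g)^2e^{-(1+g)\zeta(g)}$ is bounded over $g>0$. Therefore
$$E_QZ=kp\big(\psi'(\zeta)+O(p\zeta)\big)=(1+\eta+o(1))kl,\qquad \operatorname{Var}_QZ=O(kp)=o\big((kl)^2\big).$$
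By Chebyshev's inequality, $Q\big(kl<Z<(1+2\eta)kl\big)\to1$. Hence, for large $k$,
$$w(p)\ge(1-o(1))e^{-(1+2\eta)\zeta kl}=(1-o(1))N^{-(1+2\eta)\alpha}>p.\qquad∎$$

### A.5 Proof of Theorem 3

**Preliminaries.** Let $S=X+Y$, and let $D_s$ have the law of $X-Y$ given $S=s$. This law is symmetric and does not depend on $p$. With $s'=2k-s$ and $t\equiv s\pmod2$,
$$P(D_s=t)=\binom{s}{(s+t)/2}\binom{s'}{(s'-t)/2}\Big/\binom{2k}k.$$
Condition (2.1) becomes $X-Y>T(S)$, where
$$T(s)=\frac{l(2k-s)+gs}{2+g+l}>0.$$
Thus $w(p)=E\,\omega_S$, where $\omega_s=P(D_s>T(s))+\tau P(D_s=T(s))$. For a given $s$, write $x=s/(2k)$ and $v=\sqrt{2kx(1-x)}$, so that $v^{-2}=1/s+1/s'$.

**Fact 1.** *As $k\to\infty$, uniformly for $k^{1/4}\le s\le k$ and $1\le t\le\frac12v\log k$ with $t\equiv s\pmod 2$,*
$$P(D_s=t)=\big(1+o(1/v)\big)\frac2v\varphi\Big(\frac tv\Big),\qquad P(D_s\ge t)=\big(1+o(1/v)\big)\bar\Phi\Big(\frac{t-1}v\Big).$$

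*Proof.* For $|t|\le n/2$, Stirling's formula gives
$$2^{-n}\binom n{(n+t)/2}=\sqrt{\frac2{\pi n}}\exp\Big(-\frac{t^2}{2n}+O\Big(\frac1n+\frac{t^4}{n^3}\Big)\Big).$$
This proves the first estimate for all $|t|\le2v\log k$, with relative error $O((\log k)^4/s)=o(1/v)$. With the same relative error, $\frac2v\varphi(t/v)$ equals the integral of $\varphi$ over $[\frac{t-1}v,\frac{t+1}v]$.

Sum these estimates up to $2v\log k$. Since $P(D_s=t)$ is nonincreasing in $t\ge0$, the omitted terms and the omitted normal tail are $O(ke^{-(\log k)^2})$. This is negligible compared with $\bar\Phi(\frac12\log k)/k$. ∎

**Proof of part 1.** Fix $\gamma>\Lambda(0)$, and let $\lambda=\Lambda(\gamma)\in(0,\gamma)$. Let $p_0\in(0,\frac12)$ attain the maximum that defines $\Lambda(\gamma)$. The function $F$ in (A.6) satisfies $F(p)\le p$ near $p_0$, with equality at $p_0$. Hence
$$F(p)-p=O\big((p-p_0)^2\big).$$

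First take $\tau=0$ and
$$(g,l)=\frac{(\gamma,\lambda)}{\sqrt k-(\gamma+\lambda)/2}.$$
Then $T(s)=\sqrt k\,(\lambda(1-x)+\gamma x)$ and $\bar\Phi(T(s)/v)=F(x)$.

Let $\chi(u)=1-2\{u/2\}$, where braces denote the fractional part. The least $t>T(s)$ with $t\equiv s\pmod2$ satisfies $t-1=T(s)+\chi(T(s)-s)$. By Fact 1, uniformly for $x$ in a fixed small neighborhood of $p_0$,
$$\omega_s=F(x)-\frac{\varphi(T(s)/v)}v\,\chi(T(s)-s)+o(k^{-1/2}).$$

Suppose that $|p-p_0|\le k^{-1/4}$. The variable $S/(2k)$ has mean $p$ and variance $O(1/k)$. It leaves the neighborhood with probability $O(1/k)$. Setting $F(0)=F(1)=0$, we also have $EF(S/(2k))=F(p)+O(1/k)$. Therefore
$$\sqrt k\,\big(w(p)-F(p)\big)=-K\,E\chi(T(S)-S)+o(1),\qquad K=\frac{\varphi(z(p_0))}{\sqrt{2p_0(1-p_0)}}.$$

By the local limit theorem for $S$, the pair $\big(T(S)-T(2kp),\ S\bmod2\big)$ converges in law to an independent pair. Its first component $U$ is centered normal with variance $\nu^2=(\gamma-\lambda)^2p_0(1-p_0)/2>0$. Its second component is uniform on $\{0,1\}$. Since $\frac12(\chi(u)+\chi(u-1))=\frac12-\{u\}$, it follows that
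$$E\chi(T(S)-S)=\Psi(T(2kp))+o(1),$$
where
$$\Psi(u)=E\big[\tfrac12-\{u+U\}\big]=\sum_{j\ge1}\frac{e^{-2\pi^2j^2\nu^2}}{\pi j}\sin(2\pi ju).$$
The error is uniform in $p$. To see this, pass from any sequence of states to a subsequence along which $T(2kp)$ converges modulo $2$, and use that $\chi$ is bounded and almost everywhere continuous.

The alternating series shows that $\Psi(\frac14)=-\Psi(-\frac14)>0$. We have proved that
$$\sqrt k\,\big(w(p)-p\big)=-K\Psi(T(2kp))+O\big(\sqrt k(p-p_0)^2\big)+o(1).$$
Fix a small $\eta>0$ and let $k$ be large. On $|p-p_0|\le\eta k^{-1/4}$, the polynomial $w(p)-p$ is positive when $T(2kp)\equiv-\frac14$ and negative when $T(2kp)\equiv\frac14$, modulo $1$. Across this interval, $T(2kp)$ increases by $2\eta(\gamma-\lambda)k^{1/4}$. Thus $w(p)-p$ changes sign from positive to negative at least $C_1k^{1/4}$ times. Each such change is an asymptotically stable equilibrium.

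Raising both $g$ and $l$ slightly turns all ties into losses for $c$ and preserves all strict wins. The same function $w$ therefore arises on an open set of games, for every $\tau$. ∎

**Proof of part 2.** There are at most $2k$ equilibria, so we may assume that $k$ is large. All estimates below are uniform in $g,l,\tau$.

*Step 1: Reduction to sign changes.* Let $\beta_s=\omega_s-s/(2k)$ and $\hat\beta_s=\beta_s+2\beta_{s+1}+\beta_{s+2}$. As $u$ ranges over $(0,\infty)$, the state $p=u/(1+2u)$ ranges over $(0,\frac12)$, and
$$(1+2u)^{2k}\big(w(p)-p\big)=\sum_{s=0}^{2k}\beta_s\binom{2k}su^s(1+u)^{2k-s}.$$
The second derivative of the right side is
$$2k(2k-1)\sum_{s=0}^{2k-2}\hat\beta_s\binom{2k-2}su^s(1+u)^{2k-2-s}.$$
Apply Rolle's theorem, and Descartes' rule in the variable $u/(1+u)$. The number of interior equilibria is at most two more than the number of sign changes of $\hat\beta$.

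Since $\omega_s\le\frac12$, we have $\beta_s<0$ for $s>k$. The indices below $k^{1/4}$ contribute $O(k^{1/4})$ sign changes. It remains to consider $k^{1/4}\le s\le k$. In this range $z=z(x)=O(\sqrt{\log k})$.

*Step 2: Locating the sign changes.* Put
$$\Delta(x)=\sqrt k\,G(x)-T(2kx)=vz-T(s).$$
If $\Delta(x)>4$, choose $t\equiv s\pmod 2$ in $[vz-4,vz-2)$. The hazard rate $\varrho=\varphi/\bar\Phi$ is bounded away from zero on $[0,\infty)$, so Fact 1 gives
$$\omega_s\ge P(D_s\ge t)>\bar\Phi(z)=x.$$
If $\Delta(x)<-4$, a choice of $t\in(vz+2,vz+4]$ similarly gives $\omega_s<x$. Thus $\beta_s$ has the sign of $\Delta(x)$ whenever $|\Delta(x)|>4$.

We next show that $\Delta$ is concave. Regard $z$ as a function of $\xi=\log\frac{1-x}x$. Direct differentiation gives
$$G''(x)=\sqrt2\,\big(x(1-x)\big)^{-3/2}\Big(\frac{d^2z}{d\xi^2}-\frac z4\Big),\qquad \frac{d\xi}{dz}=\varrho(z)+\varrho(-z).$$
The normal hazard rate is convex on $\mathbb R$ (Sampford, 1953). Hence $d\xi/dz$ is nondecreasing for $z\ge0$, and $d^2z/d\xi^2\le0$. Consequently
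$$G''(x)\le-\tfrac14z(x)\,x^{-3/2}\qquad(0<x\le\tfrac12). \tag{A.8}$$
Within our range, the set $\{|\Delta|\le4\}$ therefore consists of at most two intervals. On each of the at most three remaining intervals, $\beta$ has constant sign.

*Step 3: On each interval $I$ of $\{|\Delta|\le4\}$, the function $T(2kx)$ varies by $O(k^{1/4})$.* Since $T$ is affine, its variation is at most $8+\sqrt k\int_I|G'|$.

The function $G(x)/(1-x)$ has negative derivative at $\frac12$, and $T(2kx)/(1-x)$ is increasing. On a fixed interval $[\frac12-\eta,\frac12]$, the function $\Delta(x)/(1-x)$ thus decreases at a rate at least proportional to $\sqrt k$. The part of $I$ in this interval has length $O(k^{-1/2})$, and $G'$ is bounded there.

On $(0,\frac12-\eta]$, the function $z$ is bounded away from zero. By (A.8) and $|\Delta|\le4$, this part of $I$ meets $[2^{-i-1},2^{-i}]$ in an interval of length $O(k^{-1/4}2^{-3i/4})$. Also
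$$|G'(x)|=O\big((1+z(x))x^{-1/2}\big)=O(x^{-2/3}).$$
Summing over $i$ gives $\int_I|G'|=O(k^{-1/4})$, as required.

The indices with $|\Delta|\le4$ can now be divided into $O(k^{1/4})$ runs of consecutive integers with two properties. On each run, $\lfloor T\rfloor$ and $\lceil T\rceil$ are constant. Moreover, either $z^2>3$ throughout the run or $z^2\le3$ throughout.

*Step 4: Each run contributes $O(1)$ sign changes.* Fix a run and a parity of $s$. Then $\omega_s$ is a fixed convex combination of at most two probabilities $P(D_s\ge t)$. Each $t$ is a fixed positive integer of that parity, and $t=vz+O(1)$ throughout the run.

Let $\Pi_s=P(D_{s+2}\ge t)-P(D_s\ge t)$. Realize the variables $D_s$ by drawing without replacement from $k$ plus signs and $k$ minus signs. With $i=(s+t)/2$ and $j=(s-t)/2$,
$$\begin{aligned}\Pi_s&=\frac{P(D_s=t-2)(k-i+1)(k-i)-P(D_s=t)(k-j)(k-j-1)}{s'(s'-1)}\\&=P(D_s=t)\,\frac{(t-1)(k-s-1)(s'+t)}{(s-t+2)\,s'(s'-1)}.\end{aligned} \tag{A.9}$$

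Suppose that $z^2>3$, so that $x<0.05$. Fact 1 and the inequality $\varphi(z)\ge zx$ give
$$k\Pi_s=(1+o(1))\frac{z\varphi(z)(1-2x)}{2x(1-x)}\ge(1+o(1))\cdot3\cdot0.45>1.$$
Hence $\beta_{s+2}>\beta_s$ within the run. Whenever $s,\dots,s+3$ belong to the run,
$$\hat\beta_{s+1}-\hat\beta_s=(\beta_{s+3}-\beta_{s+1})+(\beta_{s+2}-\beta_s)>0.$$

Suppose instead that $z^2\le3$, so that $s$ and $s'$ are both of order $k$. Let $s,\dots,s+4$ belong to the run. If $t=1$, then $\Pi_s=\Pi_{s+2}=0$. Otherwise $\Pi_s>0$, and (A.9) gives
$$\frac{\Pi_{s+2}}{\Pi_s}=\frac{k-s-3}{k-s-1}\cdot\frac{(s+1)(s+2)}{(s+3)^2-(t-1)^2}\cdot\frac{(s'-1)^2-(t-1)^2}{(s'-2)(s'-3)}.$$
The first factor is at most $1-2/k$. The logarithm of the product of the other two is
$$\Big(\frac1s-\frac1{s'}\Big)(z^2-3)+o(1/k),$$
whose main term is nonpositive. Thus $\Pi_{s+2}\le\Pi_s$, and
$$\hat\beta_{s+2}-2\hat\beta_{s+1}+\hat\beta_s=\beta_{s+4}-2\beta_{s+2}+\beta_s\le0.$$

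Apart from its last two indices, each run therefore carries an increasing or concave stretch of $\hat\beta$. Such a stretch changes sign at most twice. The omitted indices and the junctions between pieces add $O(1)$ sign changes per piece. The total is $O(k^{1/4})$. ∎
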